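\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vol}{{\rm vol}}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Prod}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local minimality of the cube: a short proof]
{A short proof of the local minimality of the cube for the Mahler volume product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Nazarov, Petrov, Ryabogin and Zvavitch that, among origin-symmetric convex bodies, the volume product has a strict local minimum at the cube.
\end{abstract}

\maketitle

\section{Introduction}

A question raised by Mahler \cite{Ma2} in 1939 concerns an origin-symmetric convex body $K\subset\rn$, $n\ge2$, and its polar
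$$
K^*=\{\xi\in\rn:\ x\cdot\xi\le1\ \text{ for all } x\in K\}.
$$
The volume product $\Prod(K)=\vol_n(K)\vol_n(K^*)$ is unchanged by invertible linear maps. Is it smallest when $K$ is the cube $B_\infty^n=[-1,1]^n$?

The planar case is in \cite{Ma1}, and the three-dimensional case is due to Iriyeh and Shibata \cite{IS}. In every dimension, a positive answer has long been known for unconditional bodies \cite{SR}, \cite{Me} and for zonoids \cite{R}.

A recent preprint of OpenAI \cite{O} presents a proof of the full conjecture, with equality exactly for linear images of Hanner polytopes. It relies on a conformal map, on a mass estimate for holomorphic maps in several variables and, for the equality cases, on a classification theorem of Hansen and Lima. That result implies the theorem below, but we use nothing from it.

Write $d_{BM}(K,M)$ for the Banach--Mazur distance, that is, the least $d\ge1$ such that $SM\subset K\subset dSM$ for some $S\in GL(n)$. Our aim is a simple proof of the following result of Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ}.

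\medskip
\noindent{\bf Theorem.} {\it For each $n\ge2$ there is $\delta=\delta(n)>0$ such that every origin-symmetric convex body $K\subset\rn$ with $d_{BM}(K,B_\infty^n)\le1+\delta$ satisfies
$$
\Prod(K)\ge\Prod(B_\infty^n),
$$
and the inequality is strict unless $K$ is a parallelepiped.}
\medskip

The proof in \cite{NPRZ} builds polytopes inside $K$ and $K^*$ from the flags of faces of the cube and from pairs of dual contact points. It bounds the product of their volumes up to a second-order error, and then finds additional volume of first order by a separate construction. The same scheme was carried over to the simplex by Kim and Reisner \cite{KR} and to Hanner polytopes by Kim \cite{Ki}. A different argument, limited to radial displacements of the vertices of the cube, appears in \cite{JC}.

Here we need no flags, auxiliary polytopes or Taylor expansions. We place $K$ inside the cube and compare two averages, which measure what $K$ loses against the cube and what $K^*$ gains over the cross-polytope. One pointwise inequality (Lemma \ref{l:key}) shows that the gain is at least $\theta$ times the loss, where $\theta$ is close to $n/(n-1)$. This gives the inequality and its equality case together.

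\medskip
{\bf Acknowledgment}. The one step taken from \cite{NPRZ} is the choice of position in Lemma \ref{l:position}, which combines Auerbach's classical argument with their pyramid estimate; we prove it in full. Lemma \ref{l:jensen} is a standard use of Jensen's inequality, and the monotonicity behind \eqref{e:loss} is Kahane's contraction principle \cite{Ka}. Treating the orthants one at a time is familiar from the unconditional case \cite{SR}, \cite{Me}.

\medskip
{\bf Notation}. The norms with unit balls $K$ and $K^*$ are $\|x\|=\max_{\xi\in K^*}x\cdot\xi$ and $\|y\|_*=\max_{x\in K}x\cdot y$. We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the $\ell_1$ and $\ell_\infty$ norms, $B_1^n=(B_\infty^n)^*$ for the cross-polytope, $e_1,\dots,e_n$ for the standard basis, and $\E$ for expectation. A \emph{vertex} is a point of $\{-1,1\}^n$.

\section{Auxiliary results}

We begin by choosing a convenient linear image of $K$.

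\begin{lemma}\label{l:position}
Let $d=d_{BM}(K,B_\infty^n)$ and $\eps\ge n(d^n-1)$. After applying an invertible linear map to $K$, we have
\begin{equation}\label{e:position}
K\subset B_\infty^n\subset(1+\eps)K\qquad\text{and}\qquad K^*\subset B_\infty^n .
\end{equation}
\end{lemma}

\begin{proof}
By compactness, we may replace $K$ with a linear image of largest volume contained in $B_\infty^n$. Then $|\det T|\le1$ for every linear map $T$ with $TK\subset B_\infty^n$. If $\xi\in K^*$, the map that replaces the $i$-th coordinate of $x$ by $x\cdot\xi$ is of this kind and has determinant $\xi_i$. Hence $K^*\subset B_\infty^n$.

Take $Q=SB_\infty^n$ with $Q\subset K\subset dQ$. The choice $T=(dS)^{-1}$ gives $\vol_n(B_\infty^n)\le d^n\vol_n(Q)$. Suppose that $x\in B_\infty^n$ lies on the boundary of $(1+s)Q$, $s>0$. Besides $Q$, the cube then contains two pyramids with apexes $\pm x$ erected on opposite facets of $Q$, each of volume $\frac{s}{2n}\vol_n(Q)$. So $1+s/n\le d^n$, and $s\le\eps$. Therefore $B_\infty^n\subset(1+\eps)Q\subset(1+\eps)K$.
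\end{proof}

Let $X$ and $Y$ be uniformly distributed on $\partial B_\infty^n$ and $\partial B_1^n$ respectively. Define the \emph{loss} and the \emph{gain} of $K$ by
$$
L=\E\|X\|-1,\qquad G=1-\E\|Y\|_* .
$$

\begin{lemma}\label{l:jensen}
$\Prod(K)\ge e^{n(G-L)}\,\Prod(B_\infty^n)$.
\end{lemma}

\begin{proof}
All facets of the cube are at the same distance from the origin, so integration along rays gives $\vol_n(K)=\vol_n(B_\infty^n)\,\E\|X\|^{-n}$. Likewise, $\vol_n(K^*)=\vol_n(B_1^n)\,\E\|Y\|_*^{-n}$. Since $t^{-n}\ge e^{n(1-t)}$ for $t>0$, Jensen's inequality shows that these two expectations are at least $e^{-nL}$ and $e^{nG}$.
\end{proof}

\section{Comparison of the loss and the gain}

Throughout this section $K$ satisfies \eqref{e:position} with $0<\eps\le1$. In particular,
$$
\|\xi\|_\infty\le1\quad\text{and}\quad\|\xi\|_1\le1+\eps\qquad\text{for all }\xi\in K^*.
$$
For a vertex $v$, an index $i$ and $0\le r<1$, put
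$$
z_{v,i}(r)=(1-r)v_ie_i+rv .
$$
This point lies on the segment from the center of a facet to $v$. Its $i$-th coordinate is $v_i$, and the others are $rv_j$. The next lemma says that if it lies outside $K$, then the points of $K$ near $v$ must fall short of $v$ in the $i$-th coordinate.

\begin{lemma}\label{l:key}
For every $x\in K$,
$$
\|z_{v,i}(r)\|-1\le r|v_i-x_i|+\min\Big\{2,\frac{\eps}{1-r}\Big\}\,\|v-x\|_\infty .
$$
\end{lemma}

\begin{proof}
Write $z=z_{v,i}(r)$, choose $\xi\in K^*$ with $z\cdot\xi=\|z\|$, and let $s=\sum_{j\ne i}|\xi_j|$. Then $s\le2$, and also $s\le\eps/(1-r)$, because
$$
1=\|z\|_\infty\le\|z\|\le|\xi_i|+rs\le1+\eps-(1-r)s .
$$
Taking the scalar product of $z=(1-r)v_ie_i+rx+r(v-x)$ with $\xi$, we get
\[
\|z\|\le(1-r)+r+r|v_i-x_i|+s\|v-x\|_\infty .\qedhere
\]
\end{proof}

It remains to average this inequality. Let $R$ be the largest of $n-1$ independent uniform variables on $[0,1]$, so that $\E R=1-\frac1n$. Let $p$ be uniform on the simplex $\{p\in\rn:\ p_j>0,\ \sum_jp_j=1\}$, and let $m=\min_jp_j$. The numbers
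$$
\eta=\E\min\Big\{2,\frac{\eps}{1-R}\Big\},\qquad
\theta=\E\,\frac1{1-\frac1n+\frac\eta m}
$$
depend only on $n$ and $\eps$.

\begin{lemma}\label{l:compare}
$G\ge\theta L$.
\end{lemma}

\begin{proof}
For a fixed vertex $v$, put $a_i(v)=\E\|z_{v,i}(R)\|-1$. By Lemma \ref{l:key},
\begin{equation}\label{e:a}
a_i(v)\le\Big(1-\frac1n\Big)|v_i-x_i|+\eta\|v-x\|_\infty\qquad\text{for all }x\in K.
\end{equation}
From now on $v$ is a uniform random vertex, independent of all other choices.

We may write $X=(t_1v_1,\dots,t_nv_n)$, where $t_i=1$ for a uniformly chosen index $i$ and the other $t_j$ are independent and uniform on $[0,1]$. The average of $\|(t_1v_1,\dots,t_nv_n)\|$ over $v$ is convex and even in each $t_j$, hence nondecreasing in $t_j\ge0$. Raising every $t_j$, $j\ne i$, to $\max_{k\ne i}t_k$, which is distributed as $R$, we obtain
\begin{equation}\label{e:loss}
L\le\frac1n\sum_{i=1}^n\E\,a_i(v).
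\end{equation}

Similarly, we may write $Y=(p_1v_1,\dots,p_nv_n)$. Given $p$ and $v$, choose $x\in K$ with $x\cdot Y=\|Y\|_*$. Since $x\in B_\infty^n$,
\begin{equation}\label{e:gain}
1-\|Y\|_*=(v-x)\cdot Y=\sum_{i=1}^np_i|v_i-x_i|\ge m\|v-x\|_\infty .
\end{equation}
Multiplying \eqref{e:a} by $p_i$, summing, and using \eqref{e:gain}, we find that
$$
\sum_{i=1}^np_i\,a_i(v)\le\Big(1-\frac1n+\frac\eta m\Big)\big(1-\|Y\|_*\big).
$$
Divide by the first factor on the right and take expectations. By symmetry, each of the $n$ variables $p_i/(1-\frac1n+\frac\eta m)$ has mean $\theta/n$, and they are independent of $v$. Thus $\frac\theta n\sum_i\E\,a_i(v)\le G$, and \eqref{e:loss} finishes the proof.
\end{proof}

\section{The end of the proof}

Let $\eps\to0$. Since $R<1$ and $m>0$ almost surely, bounded convergence gives $\eta\to0$ and then $\theta\to n/(n-1)$. Fix $\eps\in(0,1]$ for which $\theta>1$, and define $\delta>0$ by $n((1+\delta)^n-1)=\eps$.

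If $d_{BM}(K,B_\infty^n)\le1+\delta$, Lemma \ref{l:position} allows us to assume \eqref{e:position}. By Lemmas \ref{l:jensen} and \ref{l:compare},
$$
\Prod(K)\ge e^{n(\theta-1)L}\,\Prod(B_\infty^n).
$$
Finally, $L$ is the mean of the continuous nonnegative function $\|x\|-1$ on $\partial B_\infty^n$. Hence $L\ge0$, and $L=0$ only if $K=B_\infty^n$. The Theorem is proved. \qed

\medskip
The same estimates give two quantitative supplements.

\begin{remark}
The linear growth obtained in \cite{NPRZ} and \cite{Ki} follows as well. Let $d=d_{BM}(K,B_\infty^n)$. As $K\subset B_\infty^n$, some vertex $v$ has $\|v\|\ge d$, and then $d-1\le\|v-x\|\le2\|v-x\|_\infty$ for all $x\in K$. By \eqref{e:gain}, $G\ge2^{-n-1}(d-1)\E m$. Since $G-L\ge(1-\theta^{-1})G$, we get $\Prod(K)\ge\Prod(B_\infty^n)+c(n)(d-1)$ with $c(n)>0$.
\end{remark}

\begin{remark}
One can take $\delta(n)=cn^{-8}$ with an absolute constant $c>0$. Indeed, for $0<u<1/n$ the event $m\ge u$ has probability $(1-nu)^{n-1}\ge1-n^2u$. The choice $u=1/(4n^3)$ gives
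$$
\theta\ge\frac{1-\frac1{4n}}{1-\frac1n+4n^3\eta}>1\qquad\text{whenever}\quad\eta\le\frac1{8n^4}.
$$
The density of $R$ is at most $n$, so $\eta\le n\eps(1+\log(2/\eps))$. If $c$ is small enough and $\delta=cn^{-8}$, then $\eps\le2cn^{-6}$ and the condition on $\eta$ holds.
\end{remark}

\end{document}
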